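# On achiral Lefschetz fibrations of genus one

Claude

*Autonomous unpublished manuscript*

Let $B$ be a closed connected oriented surface of genus $h$. By a *fibration* we mean an achiral Lefschetz fibration $f:M\to B$ of genus one. Thus $M$ is a closed oriented 4-manifold, the regular fibers are tori, and each singular fiber has one critical point, with a non-separating vanishing cycle. Near this point $f=z_1z_2$ in suitable complex coordinates. The point is *positive* or *negative* according to whether these coordinates agree with the orientation of $M$. Let $n_+$ and $n_-$ be the numbers of such points. An *isomorphism* of fibrations is a pair of orientation preserving diffeomorphisms, of the total spaces and of the bases, which commute with the projections.

If $n_+\ne n_-$, a fibration is determined by $h$, $n_+$, $n_-$. This is due to Kas [7] and Moishezon [11] for $h=n_-=0$, and to Matsumoto [9], [10] when one of $h$, $n_-$ vanishes; for the general case see [6]. If $n_+=n_-$, i.e., if $M$ has zero signature, these numbers do not suffice. Here Zhang [14] classified the monodromies for $h=0$, and Kasuya and Noda [8] classified the fibrations without critical points. As far as we know, the remaining case was open. We give the classification for all $h$, $n_+$, $n_-$.

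Let $G=SL(2,\mathbb Z)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A bar denotes the image in $\bar G=G/\{\pm1\}$. We fix a set $P\subset B$ of $n$ points and set $\pi=\pi_1(B\setminus P,q)$. A *geometric basis* of $\pi$ is a standard system of generators
$$a_1,b_1,\dots,a_h,b_h,c_1,\dots,c_n,\qquad [a_1,b_1]\cdots[a_h,b_h]\,c_1\cdots c_n=1,\tag{1}$$
where the $c_j$ go positively around the points of $P$. A *monodromy* is a homomorphism $\rho:\pi\to G$. Two homomorphisms defined on $\pi$ are *equivalent* if they differ by an orientation preserving homeomorphism of $(B,P,q)$. For $h=0$ this is Hurwitz equivalence of the tuples $(\rho(c_1),\dots,\rho(c_n))$.

Let $\Gamma=\rho(\pi)$ and let $\mathcal C$ be the union of the $\Gamma$-conjugacy classes of the $\rho(c_j)$. Following Catanese, Lönne and Perroni [1], we consider the group $\Gamma_{\mathcal C}$ with generators $\hat g$, $g\in\Gamma$, and relations
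$$\hat g_1\,\hat g_2\,(\widehat{g_1g_2})^{-1}\ \text{is central},\qquad \hat g\,\hat c\,\hat g^{-1}=\widehat{gcg^{-1}}\quad(c\in\mathcal C).$$
It is a central extension of $\Gamma$. Replacing each generator $x$ in the left-hand side of (1) by $\widehat{\rho(x)}$, we obtain a central element $\varepsilon(\rho)\in\Gamma_{\mathcal C}$. It does not depend on the geometric basis, so it is an invariant of equivalence [1]. It determines how many of the $\rho(c_j)$ lie in each conjugacy class of $\Gamma$: map the generators from this class to $1\in\mathbb Z$ and the others to $0$.

**Theorem 1.** *Let $\rho$ and $\rho'$ be monodromies with the same $\Gamma$ and $\mathcal C$. Suppose that each element of $\mathcal C$ is parabolic or of finite order, and that one of the following conditions holds:*

(a) *some point of $\mathbb Q\cup\{\infty\}$ is fixed by no parabolic element of $\mathcal C$;*

(b) *every parabolic element of $\mathcal C$ is conjugate in $G$ to one of $\pm T^{\pm1}$.*

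*Then $\rho$ and $\rho'$ are equivalent if and only if $\varepsilon(\rho)=\varepsilon(\rho')$. Moreover, if* (a) *fails, then $\Gamma=G$, and the equivalence class of $\rho$ is determined by the numbers of the $\rho(c_j)$ in the conjugacy classes of $G$.*

Condition (a) holds whenever $\Gamma$ has infinite index. Condition (b) allows the Kodaira fibers $I_1$, $II$, $III$, $IV$, $I_0^*$, $I_1^*$, $IV^*$, $III^*$, $II^*$ and their mirror images. For finite groups, $\varepsilon$ is a complete invariant when $h$ is large [1]. Theorem 1 needs no assumption on $h$ or $n$.

**Corollary 1.** *Consider tuples with product $1$ which generate $G$, whose entries are of finite order or conjugate to $\pm T^{\pm1}$, and which have an entry of the latter kind. Two such tuples are Hurwitz equivalent if and only if they have equally many entries in each conjugacy class.* ∎

A stable version of this statement, for arbitrary conjugacy classes but after a fiber sum with a Lefschetz fibration, is proven in [14].

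Now let $f$ be a fibration and $P$ its set of critical values. An oriented basis of $H_1(f^{-1}(q))\cong\mathbb Z^2$ gives a monodromy. With the usual conventions, $\rho(c_j)$ is conjugate to $T^{\pm1}$ according to the sign of the critical point. Let $L\subset\mathbb Z^2$ be generated by the vectors $gw-w$, where $g\in\Gamma$, $w\in\mathbb Z^2$. Choose a small disk $D$ with $q\in\partial D$, and set $B^\circ=B\setminus\operatorname{Int}D$, $M^\circ=f^{-1}(B^\circ)$. The kernel of $H_1(M^\circ)\to H_1(B^\circ)$ is $\mathbb Z^2/L$. The boundary of a section of $f$ over $D$ defines an element $e$ of this kernel, the *Euler class*.

**Theorem 2.** *Two fibrations over $B$ are isomorphic if and only if, for a suitable choice of oriented bases in the homology of the fibers, they have the same $\Gamma$, $\mathcal C$, $\varepsilon$, and $e$.*

It remains to say which invariants occur. Let $\Gamma\subset G$ be finitely generated. Let $\mathcal C_1,\dots,\mathcal C_d$, $d\ge0$, be distinct conjugacy classes of $\Gamma$ whose elements are conjugate to $T$ in $G$, and let $k_i^\pm\ge0$, $k_i^++k_i^->0$.

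**Theorem 3.** *Consider the fibrations over $B$ with monodromy group $\Gamma$ which have $k_i^\pm$ critical points with local monodromy in $\mathcal C_i^{\pm1}$, $i=1,\dots,d$, and no other critical points.*

(1) *Let $\Gamma=G$ and $d=1$. Such a fibration exists if and only if $k_1^+\equiv k_1^-\pmod{12}$ and $(h,k_1^+,k_1^-)\ne(0,1,1)$. It is unique up to isomorphism.*

(2) *In all other cases, the quotient of $\bar\Gamma$ by the subgroup generated by the $\bar{\mathcal C}_i$ is a free product of non-trivial cyclic groups, say $l$ infinite and $t$ finite ones. There are no such fibrations unless $h\ge l+t$ and $k_i^+=k_i^-$ for all $i$. If these conditions hold, then the number of values taken by $\varepsilon$ is*

- *$1$, if $-1\notin\Gamma$;*
- *$2^l-1$, if $-1\in\Gamma$, $t=0$, and $h=l$;*
- *$2^l$, otherwise.*

*Each of these values occurs together with each $e\in\mathbb Z^2/L$.*

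**Example.** Let $U=\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$ and $\Gamma=\langle-1,T,U\rangle=\Gamma_0(4)$. Then $\bar\Gamma$ is free on $\bar T,\bar U$, and $\mathbb Z^2/L=\mathbb Z/2$. For $h=n=2$, consider the monodromies
$$(U,-1,\ 1,1,\ T,T^{-1})\qquad\text{and}\qquad(U,1,\ -1,1,\ T,T^{-1}).$$
The second has $\varepsilon=\hat T\,\widehat{T^{-1}}$ and the first does not (see §2). This central element is fixed by any change of basis which preserves $\Gamma$ and $\mathcal C$. Combining the two monodromies with the two values of $e$, we obtain four pairwise non-isomorphic fibrations.

**Remark.** We claim nothing when both (a) and (b) fail. This happens, for example, for complex elliptic surfaces with a fiber $I_2$.

The method of drawing a monodromy on the base and simplifying the picture by local modifications goes back to Kamada [5]. It was applied to torus fibrations in [6], [8] and to the Hurwitz action on 3-braids in [12]. We use a system of disjoint curves which pass through the critical values. The modifications are the surgeries of Stallings [13] and Jaco [4], and Lemma 2 below is a version of Grushko's theorem for punctured surfaces.

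## §1. Geometric bases and charts

We call the pairs $(a_i,b_i)$ *handles* and the $c_j$ *meridians*, and we allow them to occur in (1) in any order. A *block* is a sequence of consecutive handles and meridians. Two homomorphisms are equivalent if they take the same values on two geometric bases ordered in the same way.

Given a homomorphism from $\pi$ to any group, a change of geometric basis realizes each of the following operations. The values which are not mentioned stay unchanged.

**(M1)** A handle with commuting values, or a meridian with central value, can be moved to any position.

**(M2)** If a handle has values $(u,1)$ and $g$ lies in the group generated by the values of the remaining basis elements, then $u$ can be replaced by $gu$ or $ug$.

To see this, regard the handle as a tube whose waist has value $1$, and slide one of its feet along a loop with value $g^{\pm1}$.

**(M3)** Let a block take values in an abelian group $A$, and let $N$ be generated by the values of its meridians. Then these meridians can be permuted. If the values of its handles generate a cyclic subgroup of $A/N$, they can be replaced by any elements of $A$ which generate the same subgroup of $A/N$.

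Indeed, by pushing the points of $P$ around the handles, we can multiply the values of the handles by arbitrary elements of $N$. Homeomorphisms of the union of the $k$ handles act through $Sp(2k,\mathbb Z)$, which is transitive on the epimorphisms from $\mathbb Z^{2k}$ to a given cyclic group.

Set $s=\bar S$ and $r=\bar S\bar T$. Then $\bar G=\langle s\rangle*\langle r\rangle$, $s^2=r^3=1$, and $\bar T=sr$. The elements $sr$ and $rs$ generate $\bar G$ and satisfy the braid relation.

Let $\theta:\pi\to F=F_1*F_2$ be an epimorphism, with $F_1,F_2\ne1$. We consider two situations.

(i) Each $\theta(c_j)$ is conjugate into $F_1$ or $F_2$.

(ii) $F_1=\langle s\rangle$, $F_2=\langle r\rangle$, and each $\theta(c_j)$ is conjugate into a factor or is conjugate to $(sr)^{\pm1}$. In the latter case we call the point of $P$ *signed*, with sign $\pm$.

Join Eilenberg–MacLane spaces of $F_1$ and $F_2$ by a segment with midpoint $o$, and call the result $X$. A *chart* is a map $B\setminus P\to X$ which induces $\theta$ up to conjugation, is transversal to $o$, and near each point of $P$ depends only on the angular coordinate. We require that a small circle around a signed point meet the preimage of $o$ exactly twice and read $s\cdot r^{\pm1}$, and that small circles around the other points miss this preimage. Charts exist by general position.

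The closure $C$ of the preimage of $o$ is a union of disjoint simple closed curves, and $C\cap P$ is the set of signed points. Since $\theta$ is onto, $C\ne\varnothing$. The components of $C\setminus P$ are called *edges*. The components of $B\setminus C$ are called *regions*; they are colored by 1 and 2 in the obvious way.

All paths below avoid $P$. A path with ends on edges has a *value* in $\pi_1(X,o)=F$. Paths inside edges have value $1$, and paths in the closure of a region of color $i$ have values in $F_i$. We orient $C$ so that color 2 is on its right. Then a small arc which bypasses a signed point in the direction of $C$ has value $s$ on the side of color 1, and value $r^{\pm1}$, according to the sign, on the side of color 2.

Since $\theta$ is onto, after dragging $q$ along a suitable path we may assume that $q$ lies on any prescribed edge and that $\theta$ is given by the values of loops.

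A *bridge* is a simple arc with value $1$ whose ends lie on edges and whose interior lies in a region. By a homotopy supported near a bridge, we obtain a new chart in which $C$ is surgered along the bridge. If the bridge joins different components of $C$, their number decreases by one.

**Lemma 1.** *In both situations there is a chart with connected $C$.*

*Proof.* Choose a chart for which $C$ has the least number of components, and suppose that $C$ is disconnected. For each region $R$ fix an edge $e_R\subset\partial R$, and let $H_R$ be the group of values of loops in the closure of $R$ based on $e_R$. Call two edges *$i$-equivalent* if they are joined by a path with value $1$ in the closure of a region of color $i$. We claim that

$(*)$ 1-equivalence coincides with 2-equivalence, and equivalent edges lie in the same component of $C$.

Let us first derive a contradiction from $(*)$. For a region $R$ of color $i$, assign to an edge $e\subset\partial R$ the coset $H_Rg$, where $g$ is the value of a path from $e_R$ to $e$ in the closure of $R$. This embeds the set of classes of edges of $\partial R$ into the right $F_i$-set $H_R\backslash F_i$. Each class $[e]$ appears in exactly one such set of each color. Let $\Omega$ be the union of all these sets, in which the two copies of each class are identified. We let $F_i$ fix the points of $\Omega$ which belong to no set of color $i$.

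Then $F$ acts on $\Omega$, and $[e]g=[e']$ whenever $g$ is the value of a path from $e$ to $e'$. Since $\theta$ is onto, $F$ fixes the class of the edge containing $q$. Hence all edges are equivalent, which contradicts $(*)$.

*Proof of $(*)$ in situation* (i). The edges are the components of $C$, so we must show that distinct edges $C',C''\subset\partial R$ are not equivalent. Suppose that a path $\alpha$ with value $1$ joins them in the closure of $R$. Cap off $C''$ by a disk and choose a simple arc from $C'$ to $C''$. Dragging the disk along a suitable loop, we transform this arc into a simple arc homotopic to $\alpha$ in the capped surface. Since $C''$ has value $1$, the new arc is a bridge. This contradicts the minimality.

*Proof of $(*)$ in situation* (ii). The following observation holds for any chart.

$(**)$ If $H_R\ne1$, then any two components of $\partial R$ are joined by a bridge.

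Indeed, join them by a simple arc $\alpha$. The group $H_1(R\setminus P)$ is generated by simple closed curves which cross $\alpha$ once: a curve parallel to one of the two components, and its band sums with curves disjoint from $\alpha$. One of these curves has a non-trivial value. Since $F_i$ has prime order, a power of the Dehn twist along it transforms $\alpha$ into a bridge.

Thus, in our minimal chart, $H_R=1$ whenever $\partial R$ is disconnected. Edges in different components of such $\partial R$ are not equivalent, because otherwise any simple arc between them would be a bridge. It remains to compare the two equivalences on a component $C_0$ containing signed points.

Let $R_1$ and $R_2$ be the regions of colors 1 and 2 adjacent to $C_0$. The edges of $C_0$ occupy all cosets of $H_{R_1}$ in $\langle s\rangle$, whence $\partial R_1=C_0$. Since $C\ne C_0$, the region $R_2$ has another boundary component $C_1$. Therefore $H_{R_2}=1$, and the edges of $C_0$ occupy at most two of the three cosets. It follows that the signs alternate along $C_0$, and that the 2-equivalence classes on $C_0$ are the set of even edges and the set of odd edges. If $H_{R_1}=1$, the 1-equivalence classes are the same.

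Suppose that $H_{R_1}\ne1$. Take a small arc in $R_1$ bypassing a signed point, and form its band sum with a simple closed curve in $R_1$ with value $s$. This is a bridge. The surgery along it splits $C_0$ into two curves $C_0'$ and $C_0''$, on each of which the sum of the signs is $\pm1$. Both lie on the boundary of the enlarged region $R_2$, and the curves parallel to them in this region have non-trivial values. By $(**)$, we can merge $C_0'$ with $C_1$. The region remains connected and is still adjacent to $C_0''$, so by $(**)$ we can merge the resulting curve with $C_0''$. In total, the number of components has decreased, a contradiction. ∎

**Lemma 2.** *Let $\theta:\pi\to\langle x_1\rangle*\dots*\langle x_m\rangle$, $x_i\ne1$, $m\ge1$, be an epimorphism such that each $\theta(c_j)$ is conjugate into a factor. Then there is a geometric basis consisting of $m$ blocks such that the values of the $i$-th block generate $\langle x_i\rangle$.*

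*Proof.* For $m>1$, apply Lemma 1 with $F_1=\langle x_1\rangle$ and $F_2=\langle x_2\rangle*\dots*\langle x_m\rangle$. The curve $C$ splits $B$ into two parts whose loops have values in $F_1$ and $F_2$. The retractions $F\to F_i$ show that these values fill $F_i$, and that the values of the meridians of the second part are conjugate in $F_2$ into its factors. Cap off the second part by a disk and apply induction. The resulting geometric basis can be pushed off the disk, and it gives the last $m-1$ blocks. ∎

## §2. Proof of Theorem 1

Equivalent monodromies have equal $\varepsilon$, so we have to prove the converse and the last assertion.

**Case 1. Condition** (a) **holds.** Let $\varepsilon(\rho)=\varepsilon(\rho')$.

The quotient of the upper half-plane by $\bar\Gamma$ is an orbifold of finite topological type. It has an end which corresponds to no parabolic element of $\mathcal C$: an end of infinite area if $\Gamma$ has infinite index, and the cusp given by (a) otherwise. We eliminate the generator going around this end from the standard presentation of $\bar\Gamma$. This gives
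$$\bar\Gamma=\langle x_1\rangle*\dots*\langle x_m\rangle,\qquad x_i\ne1,\quad m\ge0,\tag{2}$$
where each non-trivial element of $\bar{\mathcal C}$ is conjugate into a factor.

Let $A_i$ be the preimage of $\langle x_i\rangle$ in $\Gamma$. It is abelian. Let $N_i$ be generated by $\mathcal C\cap A_i$, and set $Q_i=A_i/N_i$. Recall that if non-trivial elements of factors of a free product are conjugate, then they lie in the same factor, and so does every conjugating element. Hence a non-central conjugacy class of $\mathcal C$ meets exactly one $A_i$, and in exactly one element.

*Step 1. Normalization up to sign.* Apply Lemma 2 to $\bar\rho$ and to $\bar\rho'$ (if $m=0$, all values are already central). Since $\varepsilon$ counts the meridians in each conjugacy class, the non-central meridians of the $i$-th block have the same values for $\rho$ and $\rho'$, with multiplicities.

Next apply (M3) to $\bar\rho$ and $\bar\rho'$. If $\bar N_i=\langle x_i\rangle$, we make all handles of the $i$-th block trivial in $\bar G$. Otherwise we give one handle the values $(x_i,1)$ and make the others trivial. By (M1), we move the handles and meridians with values $\pm1$ to the end, and we call them *central*.

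Now the basis consists of *pieces*: the $m$ remaining blocks, the central handles, and the central meridians. Each piece has at most one handle, with values $(u,v)$, $v=\pm1$. We may assume that $\rho$ and $\rho'$ agree on the meridians and agree up to sign on the handles. If $-1\notin\Gamma$, we are done. So let $-1\in\Gamma$.

By (M1), the central meridians can be moved temporarily into any block. Hence (M3) applies to the $i$-th block with $N=N_i$.

*Step 2. The signs $v$.* By (M3), we may assume that $v=1$ for the central handles. The same holds for the handle of the $i$-th block when $Q_i$ is cyclic. Indeed, if $v=-1$, then $u$ and $v$ generate $Q_i$. One of the two lifts of $x_i$ generates $Q_i$, because a generator of a quotient of a cyclic group by a finite subgroup lifts to a generator. We replace $(u,v)$ by this lift and $1$.

Suppose that $Q_i$ is not cyclic. Then the $i$-th block has a handle, and $-1\notin\mathcal C$. We are going to show that $\varepsilon$ determines its value $v$.

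Fix a lift $y\in A_i$ of $x_i$. The group $Q_i$ is generated by $y$ and $-1$, so these elements form a basis of $Q_i/2Q_i\cong(\mathbb Z/2)^2$. Let $W$ be the dihedral group of order 8 generated by two reflections $\alpha,\beta$, and let $E=\{1,[\alpha,\beta]\}$ be its center. Define $A_i\to Q_i\to W/E$ by $y\mapsto\alpha$, $-1\mapsto\beta$, and let $A^*\subset A_i\times W$ be the fiber product over $W/E$.

Let $\Gamma'\subset\Gamma$ be the preimage of the product of the other factors in (2). Then $\Gamma=A_i*_{\{\pm1\}}\Gamma'$. We embed $\{\pm1\}\times E$ into $A^*$ by $-1\mapsto(-1,\beta)$ and set
$$\Gamma^*=A^**_{\{\pm1\}\times E}(\Gamma'\times E).$$
This is a central extension of $\Gamma$ by $E$.

For $c\in\mathcal C\cap A_i$ put $c^*=(c,1)\in A^*$; this element is central in $A^*$. For $c\in\mathcal C\cap\Gamma'$ put $c^*=(c,1)\in\Gamma'\times E$. By the fact about free products recalled above, these lifts extend to a conjugation equivariant lift $c\mapsto c^*$ of $\mathcal C$. Choosing arbitrary lifts $g^*$ of the other elements of $\Gamma$, we obtain a homomorphism $\Gamma_{\mathcal C}\to\Gamma^*$, $\hat g\mapsto g^*$.

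Consider the images of $\varepsilon(\rho)$ and $\varepsilon(\rho')$. The meridians contribute the same factors to both. The handles outside the $i$-th block contribute nothing, since their values lift to commuting elements of $\Gamma'\times E$. The handle of the $i$-th block contributes $1$ if $v=1$, and the central element $[\alpha,\beta]\ne1$ if $v=-1$. Thus $\rho$ and $\rho'$ have the same $v$.

*Step 3. The signs of $u$.* Call a piece *odd* if the group generated by its values contains $-1$. There is an odd piece: otherwise the groups generated by the blocks would project isomorphically onto the factors of (2), and we would have $\Gamma\cong\bar\Gamma$ via the projection.

In a given piece, $u$ can be replaced by $-u$ in each of the following cases:

- $v=-1$, by a Dehn twist in the handle;
- $v=1$ and some other piece is odd, by (M2);
- $v=1$ and the piece is odd for both signs of $u$. Then it is one of the $m$ blocks, each of $u$ and $-u$ generates the corresponding $Q_i$, and (M3) applies.

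Choose a piece $\Pi$ which is odd for $\rho$. By the first two cases, we can make $\rho$ agree with $\rho'$ outside $\Pi$. Suppose that they still differ on $\Pi$. If another piece is odd for $\rho'$, it is now odd for $\rho$, and we use the first two cases again. Otherwise $\Pi$ is odd for $\rho'$ as well as for $\rho$, and we use the first or the third case. This completes Case 1.

**Case 2. Condition** (a) **fails.** Then (b) holds, and the parabolic elements of $\mathcal C$ fixing $\infty$ and $0$ generate $\bar G$. Hence $\bar\Gamma=\bar G$. Any subgroup of $G$ which maps onto $\bar G$ contains $S^2=-1$, so $\Gamma=G$. We shall reduce $\rho$ to a form which depends only on the numbers of meridians in the conjugacy classes.

The homomorphism $\theta=\bar\rho$ is in situation (ii), and there is at least one signed point. By Lemma 1, we may assume that $C$ is connected. Let $R_1$ and $R_2$ be the two regions.

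*Step 1. Sorting the signs.* Let $V$ be a small disk containing two consecutive signed points of opposite signs and the edge between them. Put $q$ on $C$ just before $V$. Both halves of $\partial V$ have value $1$. Hence the chart can be redrawn inside $V$ with the signs in the opposite order, or with no signed points at all. Let $\theta^\circ$ be the homomorphism given by the last chart.

The two meridians in $V$ have mutually inverse values. The value of the positive one is $rs$ for the order $+-$, and $sr$ for the order $-+$. A half twist in $V$ exchanges the two points. Dragging $V$ along a loop $\gamma$ conjugates their values by $\theta^\circ(\gamma)^{\pm1}$ and does not change the other values. We have
$$sr=s(rs)s=r^{-1}(rs)r.$$
Therefore, interchanging the two signs preserves the equivalence class of $\theta$ whenever the image of $\theta^\circ$ contains $s$ or $r$.

If $H_{R_1}\ne1$ or $H_{R_2}\ne1$, this condition always holds. Suppose that $H_{R_1}=H_{R_2}=1$. Then the number of signed points is even. The signs do not alternate, for otherwise the image of $\theta$ would be generated by $rs$ or by $sr$. So there are two consecutive points of the same sign. Their meridians, based on the edge between them, have values $(sr)^{\pm1}$ and $(rs)^{\pm1}$, which generate $\bar G$. As long as we leave these two points untouched, all other interchanges are allowed.

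In either case, we can reduce the cyclic sequence of signs to $+\dots+-\dots-$.

*Step 2. The handles.* We choose the handles inside $R_1$ and $R_2$. By (M3), we may assume that each has $\theta$-values $(x,1)$ with $x\in F_1\cup F_2$. Replacing the handles by disks, we obtain a chart on the sphere.

Suppose that the homomorphism given by this chart is onto. Then by (M2) we make all handles trivial in $\bar G$. The chart on the sphere consists of the equator $C$ with the sorted signs and of two hemispheres with abelian groups of values. The points with value $s$ lie in the first hemisphere, and those with values $r^{\pm1}$ lie in the second. We put the points with value $1$ in the first. The values of all paths are determined by these data. Thus, up to a homeomorphism, $\theta$ depends only on the numbers of meridians in the conjugacy classes of $\bar G$.

The homomorphism on the sphere is onto if there are two consecutive points of the same sign. It is also onto if some unsigned point has a non-trivial value, and such a point must exist when there is only one signed point. So the only remaining possibility is that there are exactly two signed points, of opposite signs, and all other meridians are central.

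In this *exceptional case* we may assume that the signed points have values $rs$ and $(rs)^{-1}$. Some handle has $x\ne1$. Since $(rs)^{-1}r=r^{-1}(rs)=s$, we can make $x=s$ by (M2). Then, again by (M2), we make the other handles trivial. Thus $\theta$ has a standard form in this case too.

*Step 3. Lifting to $G$.* We can permute the points of $P$ which belong to one conjugacy class of $\bar G$ without changing $\theta$. For unsigned points we use half twists inside the regions. For consecutive points of the same sign we use the cube of the half twist along the edge between them; it preserves $\theta$ because $sr$ and $rs$ satisfy the braid relation.

So we may assume that $\bar\rho=\bar\rho'$ and that $\rho(c_j)$ is conjugate to $\rho'(c_j)$ for each $j$. The homomorphism $G\to\mathbb Z/12$, $T\mapsto1$, takes $-1$ to $6$, so $g$ is never conjugate to $-g$. Hence $\rho(c_j)=\rho'(c_j)$.

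In the exceptional case, (M3) transforms the values $(\pm S,\pm1)$ into $(S,1)$. Each of the other handles is central. We give it the values $(\pm1,1)$ by (M3), and then $(1,1)$ by (M2), since the remaining values generate $G$. Now $\rho=\rho'$, and Theorem 1 is proven. ∎

## §3. Proof of Theorem 2

An isomorphism clearly preserves the invariants. Conversely, let $f$ and $f'$ have the same invariants. Their monodromies satisfy (b), so they are equivalent by Theorem 1. After composing $f'$ with a diffeomorphism of $B$ identical on $D$, we may assume that $P=P'$ and $\rho=\rho'$.

Over a base with non-empty boundary, a Lefschetz fibration is determined by its monodromy (see [3, Ch. 8]). Indeed, it is obtained from a trivial bundle over a disk by attaching trivial bundles over 1-handles and one 2-handle for each vanishing cycle, and the monodromy determines the attaching data up to isotopy. So there is an isomorphism $\Phi:M^\circ\to M'^\circ$ which covers the identity on $\partial D$ and matches the chosen bases in the homology of the fibers over $q$.

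Trivialize $f$ and $f'$ over $D$. The restriction of $\Phi$ over $\partial D$ is then a loop in the identity component of the diffeomorphism group of the torus. This component is homotopy equivalent to the group of translations [2]. Hence the loop has a class $w(\Phi)\in\mathbb Z^2$, and $\Phi$ extends over $D$ if $w(\Phi)=0$. By the definition of the Euler class, $w(\Phi)\equiv e(f)-e(f')\pmod L$. Thus $w(\Phi)\in L$.

Let $\gamma$ be an element of a geometric basis, viewed as a simple arc in $B^\circ\setminus P$ with ends on $\partial D$, and let $w\in\mathbb Z^2$. Trivialize $f$ over a thin strip $\gamma\times[0,1]$. Translate the fibers over $\gamma\times\{\tau\}$ by $\lambda(\tau)w$, where $\lambda$ is smooth, equal to $0$ near $0$, and equal to $1$ near $1$. This extends by the identity to an automorphism of $M^\circ$.

The circle $\partial D$ crosses the strip twice, in opposite directions, and the identifications of the fibers at the two crossings differ by $\rho(\gamma)$. So this automorphism has class $\pm(\rho(\gamma)w-w)$. Such vectors generate $L$, because
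$$(g_1g_2-1)w=(g_1-1)g_2w+(g_2-1)w.$$
Composing $\Phi$ with these automorphisms, we make $w(\Phi)=0$. ∎

## §4. Proof of Theorem 3

Any monodromy with $\rho(c_j)$ conjugate to $T^{\pm1}$ is realized by a fibration over $B^\circ$, which we close up by gluing in $D\times(\mathbb R^2/\mathbb Z^2)$. Changing the gluing by a loop of translations adds an arbitrary vector to $e$. So it suffices to consider monodromies.

(1) The congruence follows from the homomorphism $G\to\mathbb Z/12$. If $(h,k_1^+,k_1^-)=(0,1,1)$, the monodromy group is cyclic. Conversely, set $T'=STS^{-1}$. Then $T$ and $T'$ generate $G$, and $(TT')^6=1$. In all remaining cases, a monodromy onto $G$ is assembled from the relations $(TT')^{\pm6}=1$, the pairs $(T,T^{-1})$ and $(T',T'^{-1})$, and handles with values $(S,1)$ or $(1,1)$. The uniqueness follows from the last assertion of Theorem 1 and from Theorem 2, since $L=\mathbb Z^2$.

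(2) Here condition (a) holds, so we have the decomposition (2) of §2. A matrix conjugate to $T$ is not a proper power in $\bar G$, nor is it conjugate to its inverse. Hence the classes $\mathcal C_1,\dots,\mathcal C_d$ give generators of $d$ distinct factors. The remaining factors are the $l$ infinite and $t$ finite groups of the statement.

Consider the form obtained in Steps 1 and 2 of Case 1. In each of the $d$ blocks with meridians, the product of the values is trivial in $\bar\Gamma$, whence $k_i^+=k_i^-$. Each of the other $l+t$ blocks has a handle, whence $h\ge l+t$. Conversely, these conditions allow us to write down such a form. If $-1\notin\Gamma$, it is unique.

Let $-1\in\Gamma$. The group $Q_i$ is non-cyclic exactly for the $l$ infinite factors without meridians. By Steps 2 and 3 of Case 1, the values of $\varepsilon$ correspond bijectively to those collections of signs $v_1,\dots,v_l$ for which the form can be chosen with image $\Gamma$, that is, with an odd piece.

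If some $v_i=-1$, its block is odd. If $t>0$, the group $A_i$ of a finite factor is cyclic, and we can choose $u$ generating it. If $h>l+t$, we can take a central handle with values $(-1,1)$. Finally, if $t=0$, $h=l$, and all $v_i=1$, then each piece generates an infinite cyclic group, so there is no odd piece. Thus exactly one collection is excluded when $t=0$ and $h=l$, and none is excluded otherwise. ∎
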